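\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{{\cal O}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\Large\bf Point interactions as models of small scatterers of arbitrary shape: the Cauchy law for the coupling constant}
\vspace{8mm}
\begin{quote}
The point--interaction coupling constant of a deep well of any smooth shape, in dimension two and three, is shown to fluctuate around its hard--obstacle value according to an explicit Cauchy law, with an error of optimal order. Among flat wells on analytic ovals, a periodic resonance pattern survives exactly for the bodies of constant width, and at zero energy it is a single series only for the disc and the ball.
\end{quote}
\vspace{6mm}

Zero--range potentials are useful because they replace a complicated scatterer by a single number. Their rigorous theory goes back to Berezin and Faddeev \cite{BF} and is set out in \cite{AGHH}. In dimension $d=2,3$ the point interaction with coupling constant $\alpha$ scatters in the s--wave only, and its phase shift at energy $k^2$ obeys
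\begin{equation}\label{shifts}
\tan\delta_0=\frac{\pi}{2\left(2\pi\alpha+\gamma+\ln\frac k2\right)}\quad(d=2),
\qquad
\tan\delta_0=\frac{k}{4\pi\alpha}\quad(d=3),
\end{equation}
where $\gamma$ is Euler's constant.

In applications one has to know which $\alpha$ belongs to a given scatterer. Exner and \v Seba \cite{ES} answered this for a round barrier or well of radius $a$ and constant strength $\pm\kappa^2$. For $\kappa a\gg1\gg ka$ they found
\begin{equation}\label{ES}
\alpha\approx\frac1{2\pi}\ln a\quad(d=2),\qquad
\alpha\approx-\frac1{4\pi a}\quad(d=3),
\end{equation}
except, in the case of a well, near an asymptotically periodic sequence of resonant values of $\kappa$.

Their argument uses separation of variables. For barriers the symmetry is known to be inessential, since the scattering length tends monotonically to the capacity of the support \cite{KL,T1}. For wells it has infinitely many poles, and the natural question is how its values are distributed. For radial wells with a power--law tail this can be read off from the formula of Gribakin and Flambaum \cite{GF}. Without symmetry, Cauchy laws have been derived from statistical hypotheses, for the impedance of chaotic cavities \cite{ZAO} and recently for scattering lengths in dense Feshbach spectra \cite{P}. Aizenman and Warzel \cite{AW} proved that if a Herglotz function with real boundary values has a limiting value distribution, then that distribution is Cauchy. We know of no result which establishes the law for a given non--radial well, or tells on which intervals of $\kappa$ it holds.

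We are going to settle the first point for all smooth shapes and the second for all analytic ovals. The values (\ref{ES}) turn out to be typical, while the resonance pattern of the round well is exceptional.

Let $\Omega\subset\R^d$ be a bounded domain with connected exterior, $C^\infty$ boundary $\Sigma$ and outer normal $n$. We study $-\Delta-\kappa^2w$, where $w$ is smooth and positive on $\overline\Omega$ and vanishes elsewhere. Fix a ball $B=\{r<R\}\supset\overline\Omega$, where $r=|x|$. Let $j_\ell,y_\ell$ be the Bessel functions $J_\ell,Y_\ell$ if $d=2$ and the spherical ones if $d=3$. Throughout, $0\le k\le k_0$, where $k_0\le1/(2R)$ is so small that $j_1/j_0$ and $y_0/y_1$ lie in $(0,1)$ on $(0,k_0R]$. Put
$$
G_k=-\frac14Y_0(kr)+\frac{\gamma+\ln\frac k2}{2\pi}J_0(kr)\quad(d=2),\qquad
G_k=\frac{\cos kr}{4\pi r}\quad(d=3).
$$
The coupling constant $\alpha=\alpha(\kappa)$ of the well is defined by the solution of $(\Delta+k^2+\kappa^2w)\psi=0$ which for $r\ge R$ has the form
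\begin{equation}\label{form}
\psi=G_k(r)+\alpha\,j_0(kr)+\sum_{\ell\ge1}y_\ell(kr)\,{\cal Y}_\ell(x/r),
\end{equation}
with some spherical harmonics ${\cal Y}_\ell$ of degree $\ell$. Thus (\ref{shifts}) reproduces exactly the s--wave diagonal element of the reactance matrix. At $k=0$ one takes the limit of $G_k$ and reads $y_\ell(kr)$ as $r^{2-d-\ell}$.

The hard obstacle $\Omega$ has an analogous solution $\psi_\Omega$, vanishing on $\overline\Omega$, with a constant $\alpha_\Omega$. Let $\sigma=-\partial_n\psi_\Omega$ on the outer side of $\Sigma$. At $k=0$, $\sigma$ is the equilibrium density of a unit charge, and $\alpha_\Omega$ is given by (\ref{ES}) with $a$ replaced by the logarithmic or Newtonian capacity $a_\Omega$. We define $\Gamma$ and $X$ by
\begin{equation}\label{X}
\Gamma=\int_\Sigma\frac{\sigma^2}{\sqrt w}\,dS,\qquad
\alpha(\kappa)=\alpha_\Omega-\frac{\Gamma}{\kappa}\,X(\kappa).
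\end{equation}
We write $|\cdot|$ for Lebesgue measure and $P(E)=\pi^{-1}\int_E(1+x^2)^{-1}dx$ for the Cauchy law. An {\em oval} is a convex $\Omega$ whose boundary has positive Gauss curvature ${\cal K}$. Its {\em return set} consists of those $y\in\Sigma$ for which the billiard trajectory leaving $y$ along the normal hits $\Sigma$ perpendicularly at some later time. Our claims are the following.

\medskip\noindent
{\bf(A)} {\em There is a constant $C$ such that for all $k\in[0,k_0]$, all $K\ge2$, every interval $I\subset[K,2K]$ and every Borel set $E\subset\R$,}
\begin{equation}\label{A}
\Big|\,|\{\kappa\in I:X(\kappa)\in E\}|-|I|\,P(E)\Big|\le C\,P(E).
\end{equation}

\noindent
{\bf(B)} {\em Let $w=1$ on an oval whose return set has zero surface measure. For fixed $k$ and any fixed $L>0$, uniformly in $E$,}
\begin{equation}\label{B}
|\{\kappa\in[K,K+L]:X(\kappa)\in E\}|=(L+o(1))\,P(E),\qquad K\to\infty.
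\end{equation}
{\em Every real--analytic oval which is not of constant width satisfies the hypothesis.}

\medskip\noindent
{\bf(C)} {\em Let $w=1$ on an oval of constant width $D$, and fix $k$. Regard $g=\sigma{\cal K}^{-1/2}$ as a function of $n\in S^{d-1}$. Let $g_\pm$ be its even and odd parts, $\Gamma_\pm=\int_{S^{d-1}}g_\pm^2$, and $\vartheta=\frac12\kappa D-\frac\pi4(d-1)$. Then}
\begin{equation}\label{C}
\kappa\,(\alpha(\kappa)-\alpha_\Omega)-\Gamma_+\cot\vartheta+\Gamma_-\tan\vartheta\;\longrightarrow\;0
\end{equation}
{\em in measure on $[K,K+L]$ as $K\to\infty$, for each $L>0$. At $k=0$ we have $\Gamma_+>0$, and $\Gamma_-=0$ if and only if $\Omega$ is a disc or a ball.}
\medskip

The error in (\ref{A}) is proportional to $P(E)$, so the law extends arbitrarily far into the resonant tails. By (C) the constant $C$ cannot be replaced by $o(1)$. Below, $C$ and $c$ denote various positive constants, and $\|\cdot\|_\Omega$, $\|\cdot\|_\Sigma$ are $L^2$ norms.

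\medskip
We begin by continuing $X$ to complex depths. An exterior solution has the form (\ref{form}) without the term $G_k$ exactly when $\partial_ru+Tu=0$ on $\partial B$, where $T$ multiplies the $\ell$--th partial wave by
$$
t_0=k\,\frac{j_1(kR)}{j_0(kR)},\qquad
t_\ell=\frac{\ell+d-2}{R}-k\,\frac{y_{\ell-1}(kR)}{y_\ell(kR)}\quad(\ell\ge1).
$$
The Bessel recurrence gives $0<y_{\ell-1}/y_\ell<1$ by induction, so $t_\ell\ge R^{-1}-k\ge t_0$. On $H^1(B)$ introduce the symmetric bilinear forms
$$
q(u,\phi)=\int_B(\nabla u\cdot\nabla\phi-k^2u\phi)+\int_{\partial B}\phi\,Tu,\qquad
q_\zeta(u,\phi)=q(u,\phi)-\zeta^2\!\int_\Omega wu\phi,
$$
where $\zeta=\kappa+i\eta$. Since $T\ge t_0$, integration by parts yields $q(u,\bar u)\ge\int_Bj_0^2\,|\nabla(u/j_0)|^2$, with $j_0=j_0(kr)$. The Poincar\'e and trace inequalities then give, for $|\zeta|\ge1$,
\begin{equation}\label{norm}
\|u\|_\zeta^2:=q(u,\bar u)+|\zeta|^2\!\int_\Omega w|u|^2\;\ge\;
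c\left(\|u\|^2_{H^1(B)}+|\zeta|^2\|u\|_\Omega^2+|\zeta|\,\|u\|_\Sigma^2\right).
\end{equation}
Moreover,
\begin{equation}\label{coerc}
-\im\big(\bar\zeta\,q_\zeta(u,\bar u)\big)=\eta\,\|u\|_\zeta^2 .
\end{equation}
Hence $q_\zeta$ is invertible for $\eta>0$, and its inverse is meromorphic in $\zeta\in\mathbb C$ by the analytic Fredholm theorem.

The Wronskian of $G_k$ and $j_0$ shows that (\ref{form}) means $\partial_r\psi+T\psi=-c_k$ on $\partial B$, where $c_k^{-1}=j_0(kR)\int_{\partial B}1$. The two solutions therefore satisfy
$$
q_\zeta(\psi,\phi)=-c_k\int_{\partial B}\phi,\qquad
q(\psi_\Omega,\phi)=-c_k\int_{\partial B}\phi+\int_\Sigma\sigma\phi .
$$
By (\ref{norm}), $q$ is coercive on functions vanishing in $\Omega$. So $\psi_\Omega$ exists, and by elliptic regularity $\sigma$ is bounded in each $C^m(\Sigma)$ uniformly in $k$. The choice $\phi=j_0$ gives $\int_\Sigma\sigma j_0=1$, hence $\Gamma\ge c$.

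The difference $v=\psi_\Omega-\psi$ solves
\begin{equation}\label{v}
q_\zeta(v,\phi)=\int_\Sigma\sigma\phi\qquad(\phi\in H^1(B)).
\end{equation}
In particular $q(v,\psi_\Omega)=0$, which says that $\int_\Sigma\sigma v=c_k\int_{\partial B}v=\alpha_\Omega-\alpha$. Together with (\ref{coerc}) this gives
\begin{equation}\label{Herg}
\Gamma X(\zeta)=\zeta\int_\Sigma\sigma v,\qquad
\Gamma\im X(\zeta)=\eta\,\|v\|_\zeta^2 .
\end{equation}
Thus $X$ is a meromorphic Herglotz function, real on the real axis and strictly increasing between its poles.

To evaluate $X$ we use trial functions. Given $u\in C^\infty(\overline\Omega)$, extend it to $B$ by the solution $\tilde u$ of $(\Delta+k^2)\tilde u=0$ in $B\setminus\overline\Omega$ with $\tilde u=u$ on $\Sigma$ and $\partial_r\tilde u+T\tilde u=0$ on $\partial B$. The Dirichlet--to--Neumann map $\Lambda u=-\partial_n\tilde u$ is symmetric. It differs from $\sqrt{-\Delta_\Sigma}$ by an operator bounded in $L^2(\Sigma)$, uniformly in $k$ (see \cite[Sec.~7.11]{T2}; neither $k^2$ nor the condition on $\partial B$ affects the principal symbol). The residual of $u$ in (\ref{v}) is
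$$
f(\phi):=q_\zeta(v-u,\phi)=\int_\Omega f_1\phi+\int_\Sigma f_2\phi,
$$
where $f_1=(\Delta+k^2+\zeta^2w)u$ and $f_2=\sigma-\partial_nu-\Lambda u$. By (\ref{coerc}), $\|v-u\|_\zeta$ is at most $|\zeta|/\eta$ times the dual norm of $f$. The symmetry of $q_\zeta$ and (\ref{norm}) now yield
\begin{equation}\label{var}
\Gamma X=\zeta\int_\Sigma\sigma u+\zeta f(v),\qquad
|\zeta f(v)-\zeta f(u)|\le\frac C\eta\left(\|f_1\|_\Omega^2+|\zeta|\,\|f_2\|_\Sigma^2\right).
\end{equation}

The first trial function is a wave running from the boundary inwards. The distance $\rho$ from $\Sigma$ in the metric $w\,dx^2$ is smooth in a collar $\{0\le\rho\le3\delta\}\subset\overline\Omega$, where $|\nabla\rho|^2=w$. Solve there the transport equation $2\nabla\rho\cdot\nabla b+b\Delta\rho=0$ with $b=\sigma/\sqrt w$ on $\Sigma$, and cut $b$ off smoothly between $\rho=\delta$ and $\rho=2\delta$. Then $b_1=2\nabla\rho\cdot\nabla b+b\Delta\rho$ is supported in $\{\delta\le\rho\le2\delta\}$. For $u=i\zeta^{-1}b\,e^{i\zeta\rho}$ we find
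\begin{equation}\label{res}
\zeta\int_\Sigma\sigma u=i\Gamma,\qquad
f_1=-b_1e^{i\zeta\rho}+\OO(|\zeta|^{-1}),\qquad f_2=\OO(|\zeta|^{-1}).
\end{equation}
Inserting this into (\ref{var}), we obtain uniformly in $\kappa$ and $k$
\begin{equation}\label{key}
|X(\zeta)-i|\le C\left(e^{-2\delta\eta}+|\zeta|^{-1}\right)\qquad(\eta\ge1).
\end{equation}
On the imaginary axis this covers the barrier $+\kappa^2w$, for which $\alpha=\alpha_\Omega-\Gamma/\kappa+\OO(\kappa^{-2})$.

\medskip
To prove (A) we return to the real axis by composing $X$ with a harmonic measure, a device taken from the value distribution theory of Breimesser and Pearson \cite{BP}. Preimages of null sets under $X$ are null, so we may suppose $P(E)>0$. Put
$$
\Psi(\zeta)=\frac1{\pi P(E)}\int_E\frac{\im X(\zeta)}{|x-X(\zeta)|^2}\,dx .
$$
This function is positive, bounded and harmonic for $\eta>0$. Its boundary values are $1_E(X(\kappa))/P(E)$ almost everywhere, so we have to show that $\int_I(\Psi(\kappa)-1)\,d\kappa=\OO(1)$.

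Comparison of Poisson kernels gives $|\Psi-1|\le C|X-i|$ whenever $|X-i|\le\frac12$, with $C$ independent of $E$. Hence there is $\eta_0\ge1$ such that $|\Psi-1|$ obeys the bound (\ref{key}) for $\eta\ge\eta_0$. For a unit interval $J$ with centre $\kappa_J$ and any $\eta\ge0$, the Poisson formula then gives
\begin{equation}\label{unit}
\int_J\Psi(\kappa+i\eta)\,d\kappa\le C\,\Psi(\kappa_J+i\eta+i\eta_0)\le C .
\end{equation}
Let $\chi(\kappa)$ be a smooth cutoff which equals one on $I$ and drops to zero within the two adjacent unit intervals, with $|\chi''|\le C$. Let $\chi_0$ be a fixed smooth cutoff which equals one on $[0,\frac12]$ and zero on $[1,\infty)$. Set $\eta_1=2\eta_0+|I|^{1/2}$ and $\Phi=\eta\,\chi(\kappa)\chi_0(\eta/\eta_1)$. Green's formula, applied to $\Psi(\cdot+i\epsilon)$ with $\epsilon\downarrow0$, reads
$$
\int\chi(\kappa)\,(\Psi(\kappa)-1)\,d\kappa=-\iint_{0<\eta<\eta_1}(\Psi-1)\,\Delta\Phi\;d\kappa\,d\eta .
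$$
Here $|\Delta\Phi|\le\eta|\chi''|+C\eta_1^{-1}\chi\,1_{\{\eta\ge\eta_1/2\}}$. By (\ref{key}) and (\ref{unit}) the modulus of the right side is at most
$$
C+C\int_{\eta_0}^{\eta_1}\eta\left(e^{-2\delta\eta}+K^{-1}\right)d\eta
+C\,(|I|+2)\left(e^{-\delta\eta_1}+K^{-1}\right),
$$
which is bounded because $|I|\le K$. By (\ref{unit}), replacing $\chi$ with $1_I$ costs another $\OO(1)$. This proves (A).

\medskip
We pass to (B), where $w=1$ and $\rho$ is the Euclidean distance $t$ from $\Sigma$. It is enough to prove that for every sufficiently large fixed $\eta$
\begin{equation}\label{limit}
X(\kappa+i\eta)\to i\qquad(\kappa\to\infty).
\end{equation}
Indeed, by Vitali's theorem $X(K+\cdot)$ then tends to $i$ locally uniformly in the whole upper half--plane. For any $K_m\to\infty$ and any sets $E_m$ with $P(E_m)>0$, the corresponding positive harmonic functions $\Psi_m(K_m+\cdot)$ therefore tend to $1$. Their boundary measures converge vaguely to Lebesgue measure, which gives (\ref{B}).

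Put $h=1/\kappa$ and $U=\zeta v$; constants may now depend on $\eta$. By (\ref{Herg}) and (\ref{key}), $\|v\|_\zeta\le C$, so $U$ and $h\nabla U$ are bounded in $L^2(\Omega)$. Multiply the equation for $\psi\in H^2_{\rm loc}(B)$ by $\tilde n\cdot\nabla\bar\psi$, where $\tilde n\in C_0^\infty(B)$ extends $n$, and integrate the real part by parts. Since $\psi=-v$ in $\overline\Omega$, we get
$$
\re\zeta^2\,\|v\|_\Sigma^2\le C\left(\|\psi\|^2_{H^1(B)}+\kappa^2\|v\|_\Omega^2\right)\le C .
$$
Thus $\|U\|_\Sigma\le C$ as well. From (\ref{var}) and (\ref{res}),
\begin{equation}\label{echo}
\Gamma\,(X-i)=-\int_\Omega b_1e^{i\zeta t}\,U+\OO(h).
\end{equation}
The integral measures the part of $U$ which comes back to the boundary along the normals. We show that it vanishes in the limit by means of semiclassical defect measures \cite[Chap.~5]{Zw}. Their use at boundaries and interfaces goes back to \cite{GL,Mi}, but our boundary condition
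\begin{equation}\label{bc}
\partial_nU+\Lambda U=\zeta\sigma
\end{equation}
is nonlocal, so we derive the reflection law directly.

Take any sequence $h\to0$. Along a subsequence, $U|_\Sigma$ has a weak limit $U_\infty\in L^2(\Sigma)$, and $U$ has a finite defect measure $\mu$ on $\Omega\times\R^d$. Since $(-h^2\Delta-1)U=(2ih\eta+\OO(h^2))U$ in $\Omega$, the measure lives on $|\xi|=1$ and satisfies $\xi\cdot\nabla_x\mu=-2\eta\mu$.

Label an oriented chord of $\Omega$ by $z=(y,\xi')$, its starting point and the tangential part of its direction. The labels fill ${\cal B}=\{(y,\xi')\in T^*\Sigma:|\xi'|<1\}$. Let $\tau(z)$ be the length of the chord, $z_s$ its phase--space point at time $s$, and $\beta:{\cal B}\to{\cal B}$ the billiard map. The transport equation means that
\begin{equation}\label{mu}
\mu=\int_{\cal B}d\nu_+(z)\int_0^{\tau(z)}e^{-2\eta s}\,\delta_{z_s}\,ds
\end{equation}
for a positive measure $\nu_+$. As $\mu$ is finite, $\int\tau\,d\nu_+<\infty$. The flux arriving at the boundary is $\nu_-=\beta_*(e^{-2\eta\tau}\nu_+)$. We claim that for real $\mathsf a\in C_0^\infty({\cal B})$
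\begin{equation}\label{refl}
\int\mathsf a\,d\nu_+-\int\mathsf a\,d\nu_-=\int_\Sigma\mathsf a(y,0)\,\sigma\,\im U_\infty\,dS .
\end{equation}

To see this, use collar coordinates $x=y-tn(y)$, $0\le t\le t_*$. Let $W(t)\in L^2(\Sigma)$ be $U$ multiplied by the square root of their Jacobian. Then
$$
h^2W''+Q_tW=\varepsilon W,\qquad\varepsilon=1-h^2(\zeta^2+k^2)=\OO(h),
$$
where $Q_t$ is a symmetric semiclassical differential operator on $\Sigma$ with principal symbol $1-|\xi'|_t^2$, the norm being that of the parallel surface. The integral over $t$ of $\|W\|_\Sigma^2+\|hW'\|_\Sigma^2$ is bounded, and consequently $h\|W(t)\|_\Sigma^2\le C$.

Let $A$ be a self--adjoint quantization of $\mathsf a$. Let $A_1$ be that of a symbol in $C_0^\infty({\cal B})$ which equals one near the support of $\mathsf a$, and take $t_*$ so small that $1-|\xi'|_t^2\ge c$ on the support of this symbol. Consider
$$
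{\cal E}(t)=\|A_1hW'\|_\Sigma^2+\langle Q_tA_1W,A_1W\rangle,\qquad
{\cal J}(t)=\im\langle AhW',W\rangle,
$$
with the scalar product of $L^2(\Sigma)$ linear in the first argument. Since $[Q_t,A_1]=\OO(h)$, the equation gives $|{\cal E}|+|{\cal E}'|\le C(\|W\|_\Sigma^2+\|hW'\|_\Sigma^2)$. So ${\cal E}$ is bounded, and the sharp G\aa rding inequality yields $\|A_1W(t)\|_\Sigma\le C$. Next,
$$
{\cal J}'=h^{-1}\Big\langle\Big(A\im\varepsilon-\frac1{2i}[A,Q_t]\Big)W,W\Big\rangle
=\OO\left(\|A_1W\|_\Sigma^2+h\|W\|_\Sigma^2\right)=\OO(1).
$$
Therefore ${\cal J}(0)=\int\chi_\epsilon{\cal J}\,dt+\OO(\epsilon)$ uniformly in $h$, for any $\chi_\epsilon\ge0$ in $C_0^\infty(0,\epsilon)$ with integral one.

As $h\to0$ the last integral tends to $\int\chi_\epsilon(t)\,\mathsf a(y,\xi')\,\xi_t\,d\mu$, where $\xi_t=dt/ds$ along a chord. Insert (\ref{mu}) and let $\epsilon\to0$. For small $\epsilon$, only chords which cross the collar at an angle bounded away from zero contribute, and their labels lie in a fixed compact subset of ${\cal B}$. The integral along such a chord is bounded and tends to $\mathsf a(z)-e^{-2\eta\tau(z)}\mathsf a(\beta z)$. Hence ${\cal J}(0)$ converges to the left side of (\ref{refl}).

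On the other hand, (\ref{bc}) gives
$$
{\cal J}(0)=-\im\langle A\sigma,U\rangle+\frac1{2i}\langle[A,h\Lambda]U,U\rangle+\OO(h).
$$
For each $\epsilon>0$ the operator $h\Lambda$ is within $\epsilon+\OO(h)$ in norm of the semiclassical pseudodifferential operator $(\epsilon^2-h^2\Delta_\Sigma)^{1/2}$, whose commutator with $A$ is $\OO(h)$. So $\|[A,h\Lambda]\|\to0$. Since $A\sigma\to\mathsf a(\cdot,0)\sigma$ in $L^2(\Sigma)$, we arrive at (\ref{refl}).

Let $N=\{\xi'=0\}$ and $N_m=\beta^{-m}N$ for $m\ge1$. By (\ref{refl}), $\nu_+-\nu_-$ is concentrated on $N$ and has a density with respect to $dS$. The set $N_m\cap N$ is part of the return set, so $\nu_+=\nu_-$ on each $N_m$. Using this alternately with the definition of $\nu_-$, we find
\begin{equation}\label{iter}
\nu_-(N)=\int_{N_m}e^{-2\eta\tau_m}\,d\nu_+,\qquad\tau_m=\sum_{j=0}^{m-1}\tau\circ\beta^j .
\end{equation}

Since $\nu_+$ need not be finite, we must keep these trajectories away from grazing, in the spirit of \cite{Ha}. Let $\theta,\theta'$ be the sines of the angles which a chord makes with $\Sigma$ at its ends. Positive curvature makes both comparable to $\tau$. Take a smooth function equal to $t$ near $\Sigma$. Its derivative along the chord has integral zero and end values $\theta$ and $-\theta'$, so the trapezoidal rule gives $|\theta-\theta'|\le C\tau^2$. Thus $|\ln(\theta/\theta')|\le C_0\tau$, with $C_0$ depending on $\Omega$ only.

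A trajectory starting in $N_m$ ends with $\theta'=1$, so each of its $m$ chords has length at least $c\,e^{-C_0\tau_m}$. In particular $\tau_m\ge mc\,e^{-C_0\tau_m}$, whence $\inf_{N_m}\tau_m\to\infty$. For $2\eta>C_0$, (\ref{iter}) gives
$$
\nu_-(N)\le C\,\sup_{N_m}e^{-(2\eta-C_0)\tau_m}\int\tau\,d\nu_+\;\longrightarrow\;0 .
$$
So $\mu$ does not charge the chords which end perpendicularly. The integral in (\ref{echo}) is the scalar product of $U$ with $b_1e^{-\eta t}e^{-it/h}$. This family is microlocalized on the compact set $\{(x,-\nabla t):x\in{\rm supp}\,b_1\}$, which lies on those chords. The integral therefore tends to zero, which proves (\ref{limit}) and (\ref{B}).

Suppose now that the oval is analytic. Then $\beta$ is analytic, so $N_m\cap N$ is the zero set of an analytic function on the connected manifold $\Sigma$. If the return set has positive measure, there is thus an $m$ such that every normal trajectory ends its $m$--th chord perpendicularly. The first variation of its length vanishes, at the inner vertices by the law of reflection and at the ends by perpendicularity. Hence $\tau_m$ is constant on $N$. The largest and the smallest width of $\Omega$ are both attained on chords normal at both ends, and on these $\tau_m$ equals $m$ times the width. The width is therefore constant, and (B) is proved.

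\medskip
For (C) we use an exact solution as the trial function. Let $p(\omega)$ be the support function and $y(\omega)$ the boundary point with normal $\omega$. Constant width means $p(\omega)+p(-\omega)=D$, and it implies $y(\omega)-y(-\omega)=D\omega$. The phase
$$
\varphi(x,\omega)=x\cdot\omega-p(\omega)+\tfrac12D
$$
is odd in $\omega$. It is stationary at $\omega$ exactly when $x$ lies on the normal line through $y(\omega)$, and this line meets $\Sigma$ only at $y(\pm\omega)$. So for $x=y(n)$ there are just two stationary points: a maximum $D/2$ at $\omega=n$ and a minimum $-D/2$ at $\omega=-n$. At both, the determinant of the Hessian has modulus $1/{\cal K}(x)$.

Fix $\eta>0$ and put $\zeta'=(\zeta^2+k^2)^{1/2}=\zeta+\OO(1/\kappa)$. With $\kappa$ replaced by $\zeta$ in $\vartheta$, define
$$
u(x)=\frac1{2\zeta}\Big(\frac\zeta{2\pi}\Big)^{\frac{d-1}2}\int_{S^{d-1}}
\Big(\frac{g_-(\omega)}{i\cos\vartheta}-\frac{g_+(\omega)}{\sin\vartheta}\Big)\,e^{i\zeta'\varphi(x,\omega)}\,d\omega .
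$$
Then $f_1=0$. For a smooth amplitude $F$ the method of stationary phase gives, uniformly in $x=y(n)$,
$$
\Big(\frac\zeta{2\pi}\Big)^{\frac{d-1}2}\int Fe^{i\zeta'\varphi}\,d\omega
={\cal K}^{1/2}\left(e^{i\vartheta}F(n)+e^{-i\vartheta}F(-n)\right)+\OO(1/\kappa).
$$
Differentiation in $x$ multiplies the amplitude by $i\zeta'\omega$. Hence on $\Sigma$
$$
\zeta u={\cal K}^{1/2}(g_-\tan\vartheta-g_+\cot\vartheta)+\OO(1/\kappa),\qquad
\nabla u=\sigma n+\OO(1/\kappa).
$$
It follows that $\|u\|_{H^1(\Sigma)}$ and $\|f_2\|_\Sigma$ are $\OO(1/\kappa)$. Since $d\omega={\cal K}\,dS$ and $g_+\perp g_-$, (\ref{var}) becomes
\begin{equation}\label{tan}
\Gamma X(\zeta)=\Gamma_-\tan\vartheta-\Gamma_+\cot\vartheta+\OO(1/\kappa).
\end{equation}

Let $K\to\infty$ along a sequence on which $KD/2$ converges modulo $\pi$. By (\ref{tan}) the functions $(X-i)/(X+i)$, shifted by $K$, converge boundedly in the upper half--plane. Their boundary values therefore converge weakly in $L^2(0,L)$. These values and their limit all have modulus one, so the convergence is strong. Every sequence has such a subsequence, and (\ref{C}) follows.

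It remains to examine $\Gamma_\pm$ at $k=0$. Then $g>0$, so $\Gamma_+>0$, and for a ball $g$ is constant, so $\Gamma_-=0$. For the converse we use the Brunn--Minkowski inequality for capacity. If $\Omega_0,\Omega_1$ are convex bodies and $\Omega_s=(1-s)\Omega_0+s\Omega_1$, then $s\mapsto a_{\Omega_s}$ is concave, and it is affine only if the bodies are homothetic. This is due to \cite{Bo,CJL} for $d=3$; for $d=2$ see \cite{CC}. Take $\Omega_0=\Omega$ and $\Omega_1=-\Omega$. Hadamard's variational formula gives
$$
\frac{d\alpha_{\Omega_s}}{ds}\Big|_{s=0}=\int_\Sigma\sigma^2\,\big(p(-n)-p(n)\big)\,dS
=\int_{S^{d-1}}g^2\,\big(p(-\omega)-p(\omega)\big)\,d\omega,
$$
which vanishes if $g$ is even. A concave function with equal end values and zero initial slope is constant, so $-\Omega$ is then a translate of $\Omega$. Consequently $\Omega$ is a translate of $\Omega_{1/2}$, whose support function is the constant $D/2$. This completes the proof of (C).

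The other partial waves need no new argument. Fix $k>0$ and a real vector $e\ne0$ with finitely many partial--wave components. Let $M$ and $M_\Omega$ be the reactance matrices of the well and the obstacle, in a basis of real orthonormal spherical harmonics. Replace (\ref{form}) by the solution whose coefficients at the $j_\ell$ are $e$ and at the $y_\ell$ are $-Me$, and replace $t_0$ by the larger number $ky_1(kR)/y_0(kR)$. Then (\ref{norm})--(\ref{v}) remain valid, and $\sigma\not\equiv0$ by unique continuation. By Green's formula, $\int_\Sigma\sigma v$ equals $e\cdot(M-M_\Omega)e$ times $2/\pi$ for $d=2$ and times $1/k$ for $d=3$. With $X$ defined by (\ref{Herg}), the laws (\ref{A}) and (\ref{B}) thus hold for every such quadratic form, with constants now depending on $k$ and $e$.

\medskip
To sum up, the coupling constant of a deep well is Cauchy distributed, with centre $\alpha_\Omega$ and half--width $\Gamma/\kappa$, on every window $I\subset[K,2K]$ whose length tends to infinity, however slowly. No assumption on the classical dynamics is needed, and the profile $w$ enters only through its boundary values. For the disc and the ball the poles in (\ref{C}) are $\kappa a=\frac\pi4(4m+1)$ and $\kappa a=\frac\pi2(2m+1)$, the s--wave resonances of \cite{ES}.

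Since the error in (\ref{A}) is relative, we can also measure the exceptional depths. Fix $\epsilon>0$. On $[m^2,(m+1)^2]$ the set where $\alpha>\alpha_\Omega+\epsilon$ lies between the sets where $X<-\epsilon(m+1)^2/\Gamma$ and where $X<-\epsilon m^2/\Gamma$. By (\ref{A}) its measure is $2\Gamma/(\pi\epsilon m)+\OO(m^{-2})$. Summing over $m$, and treating the other sign alike, we get
\begin{equation}\label{log}
|\{0<\kappa\le K:\pm(\alpha(\kappa)-\alpha_\Omega)>\epsilon\}|=\frac{\Gamma}{\pi\epsilon}\,\ln K+\OO(1).
\end{equation}
For $d=3$ and $k=0$, the values $\kappa\le K$ with a positive coupling constant therefore have total measure $4a_\Omega\Gamma\ln K+\OO(1)$. Agostiniani and Mazzieri proved that the capacitary potential $\phi$ obeys $\int_\Sigma|\nabla\phi|^2\ge4\pi$, with equality only for balls (\cite[Thm.~1.1]{AM} with $n=3$, $\beta=1$). Since $\sigma=|\nabla\phi|/(4\pi a_\Omega)$, for $w=1$ this means $4a_\Omega\Gamma\ge1/(\pi a_\Omega)$. Among flat wells of given capacity, positive coupling constants are thus rarest for the ball.

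Finally, the zero--energy resonance pattern sorts the analytic ovals into three classes. The disc and the ball have one periodic series in (\ref{C}). Every other body of constant width has two interlaced series. For all remaining ovals, including ellipses of arbitrarily small eccentricity, the gaps between consecutive poles of $\alpha(\kappa)$ tend to zero. Otherwise $X$ would be monotone on arbitrarily remote intervals of a fixed length, and (\ref{B}) could not hold on both their halves. For these wells every real coupling constant occurs in every sufficiently remote window of any prescribed length, so (\ref{ES}) extends to them only as a statistical statement.

\end{document}
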